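# Kinetic theory of trapped Calogero particles beyond the diffusive time scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the free Boltzmann equation for classical Calogero quasiparticles remains valid in anharmonic traps beyond the diffusive time scale, which for $N$ particles is of order $N$ trap periods. We consider single-well traps whose frequency has non-vanishing derivative with respect to energy. For polynomial traps of any degree, the quasiparticle energy distribution is frozen for $N^{3/2-\eta}$ periods, for every $\eta>0$, and the Boltzmann equation holds on time average throughout this interval. For a class of non-polynomial traps, the same is true up to any fixed multiple of the diffusive time. These results hold for individual trajectories and do not assume local equilibrium. The mechanism is a classical exclusion principle, which forces the gas to be dephased at most times. On dephased states, the leading drift of the energy distribution vanishes by time-reversal symmetry.

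## I. Introduction

Kinetic equations are derived at fixed macroscopic time, but they are often used to predict what a system does much later. For integrable gases, the Euler-scale kinetic theory is generalized hydrodynamics [1,2], which has rigorous support for hard rods [3] and the Toda lattice [4]. A trap generally breaks integrability, and this description is then expected to fail eventually [5]. In the standard scenario, diffusive corrections drive the gas to a Gibbs state in a time proportional to the square of its length [6,7], although the form of these corrections has since been revised [8]. For $N$ particles at fixed density, this time is of order $N$ trap periods.

Bulchandani, Kulkarni, Moore and Cao [9] found evidence that the Calogero model escapes this scenario. Their "Bethe-Lax correspondence" builds a phase-space density from the eigenvectors of the Lax matrix and asserts that it obeys the free Boltzmann equation. The derivation neglects a commutator, and for anharmonic traps it was supported by simulations. They also suggested that diffusive thermalization is absent, but left the lifetime of the kinetic description open.

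Since then, the thermal Lax spectrum has been studied in detail [2,10]. Bulchandani and Essler [11] showed that a Weyl-ordered density streams freely and exactly in the absence of a trap, and Sarkar [12] extended this to harmonic traps. Both results use the linearity of the matrix equations of motion. Quartic traps are also known to preserve integrability [13]. For general anharmonic traps, we know of no result that reaches the diffusive time scale.

In this paper, we control the trapped classical dynamics on and beyond that scale. We first show that the correction to the Boltzmann equation is $O(1/N)$, and that to leading order it is determined by the quasiparticle density. This bound alone would allow thermalization at times of order $N$. We then prove that every trajectory is dephased at most times, and deduce that the correction averages out. For polynomial traps, this gains a factor of almost $\sqrt N$ over the diffusive time.

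## II. Kinetic theory

### A. Lax matrices: a reminder

Consider $N$ particles with pair potential $\ell^2/r^2$, where $\ell>0$ is fixed, in a trap that varies on the length scale $N$. With lengths and times measured in units of $N$, the Hamiltonian is

$$
H=\sum_j h(x_j,p_j)+\sum_{j<k}\frac{\varepsilon^2}{(x_j-x_k)^2},\qquad h(x,p)=\frac{p^2}{2}+V(x),\qquad \varepsilon=\frac{\ell}{N}. \tag{1}
$$

The trap period is now of order one, and the diffusive time is of order $N$.

Let $X=\mathrm{diag}(x_j)$, $L_{jk}=p_j\delta_{jk}+i\varepsilon(1-\delta_{jk})/(x_j-x_k)$ and $v=N^{-1/2}(1,\dots,1)^T$. We write $\tau=N^{-1}\mathrm{Tr}$, and $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_2$ for the operator, trace and Hilbert-Schmidt norms. Then

$$
[X,L]=i\ell\,vv^\dagger-i\varepsilon,\qquad \|[X,L]\|_1\le2\ell. \tag{2}
$$

After a time-dependent unitary change of basis that fixes $v$, Hamilton's equations become [9,13,14]

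$$
\dot X=L,\qquad \dot L=-V'(X). \tag{3}
$$

Let $|x_j\rangle$ and $|\lambda_k\rangle$ be the eigenvectors of $X$ and $L$. For a function $a(x,p)$, define

$$
\mathrm{Op}(a)=\sum_{j,k}a(x_j,\lambda_k)\,|x_j\rangle\langle x_j|\lambda_k\rangle\langle\lambda_k|,\qquad
\rho(a)=\tau(\mathrm{Op}(a))=\frac1N\sum_{j,k}|\langle x_j|\lambda_k\rangle|^2a(x_j,\lambda_k). \tag{4}
$$

The probability measure $\rho$ is the empirical quasiparticle density of Ref. [9]. Its marginals are the empirical distributions of the $x_j$ and of the $\lambda_k$, and $\rho(h)=H/N$ is conserved. Note that $\mathrm{Op}(f(x)\,a\,g(p))=f(X)\mathrm{Op}(a)g(L)$. Tracing Eq. (2) against $f(X)$ or $g(L)$ gives

$$
\langle v,f(X)v\rangle=\rho(f(x)),\qquad \langle v,g(L)v\rangle=\rho(g(p)). \tag{5}
$$

We define the collision term $J_a$, a function of the microscopic configuration, by

$$
\frac{d}{dt}\rho_t(a)=\rho_t(\mathcal Da)+\frac1NJ_a,\qquad \mathcal D=p\,\partial_x-V'(x)\,\partial_p. \tag{6}
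$$

Omitting $J_a$ gives the free Boltzmann equation $\partial_tf+\mathcal Df=0$.

Reversing all momenta sends $L$ to $-L^T$, and therefore reflects $\rho$ in $p$. Hence $J_a$ is odd under time reversal whenever $a$ is even in $p$.

### B. Single-particle motion

We assume throughout that $V$ is smooth, tends to infinity as $|x|\to\infty$, and satisfies

$$
V(0)=0,\qquad V''(0)>0,\qquad xV'(x)>0\ \ (x\ne0),\qquad \omega'(E)\neq0\ \ (E\ge0). \tag{7}
$$

Here $\omega(E)$ is the angular frequency of the orbit $h=E$. It is smooth on $[0,\infty)$ because the minimum is non-degenerate. We treat two classes: *polynomial* traps, and *soft* traps, for which $V''$ is the Fourier transform of a finite measure.

For example, Eq. (7) holds if $V(x)=u(x^2)$ with $u(0)=0$, and with $u'>0$ and $u''\ne0$ on $[0,\infty)$. Indeed, the period at amplitude $A$ is $4\int_0^1[2\int_{y^2}^1u'(A^2s)\,ds]^{-1/2}dy$, whose derivative in $A^2$ never vanishes. This covers the polynomial trap $x^2+x^4+x^6$ and the soft trap $2\sqrt{1+x^2}-2$, the shape simulated in Ref. [9].

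Let $\Phi_t$ be the flow of $h$. Then $\Psi_\theta=\Phi_{\theta/\omega(h)}$ is a smooth circle action on the plane. Every smooth $a$ has a rapidly convergent expansion

$$
a=\sum_{m\in\mathbb Z}a_m,\qquad a_m=\int_0^{2\pi}\frac{d\theta}{2\pi}e^{-im\theta}\,a\circ\Psi_\theta,\qquad \mathcal Da_m=im\,\omega(h)\,a_m. \tag{8}
$$

We write $\bar a=a_0$ for the orbit average. It vanishes if $a$ is odd in $p$.

A polynomial trap has even degree $d\ge4$. We then give $x$ the weight $1/d$ and $p$ the weight $1/2$, and set $\sigma=1/2-1/d>0$. Let $S^\gamma$ be the class of smooth functions with

$$
|\partial_x^j\partial_p^kb|\le C_{jk}(1+h)^{\gamma-j/d-k/2}\qquad\text{for all }j,k\ge0.
$$

It contains the polynomials of weight at most $\gamma$.

Rescale $x$ by $E^{1/d}$, $p$ by $E^{1/2}$ and energy by $E$. As $E\to\infty$, the potential tends to its leading monomial. On each rescaled energy shell, the circle action and the frequency converge with all derivatives, and the limiting frequency is proportional to $h^\sigma$. Thus $\Psi_\theta$ preserves $S^\gamma$ uniformly in $\theta$, while $\omega(h)^{\pm1}\in S^{\pm\sigma}$ and $1/\omega'(h)\in S^{1-\sigma}$. For $b\in S^\gamma$ it follows that

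$$
\bar b\in S^\gamma,\qquad \mathcal Db\in S^{\gamma+\sigma},\qquad b-\bar b=\mathcal Dc,\quad\text{where}\quad c=\sum_{m\ne0}\frac{b_m}{im\,\omega(h)}\in S^{\gamma-\sigma},\quad \bar c=0. \tag{9}
$$

### C. Statement of the results

The Boltzmann equation conserves the distribution of $h$, and in particular its moments $Q_k=\rho(h^k)$. A thermalizing gas would remember only $Q_1$.

**Theorem 1.** *Let $V$ be a polynomial trap, $k\ge1$ and $0<\eta<1/2$. There is an integer $K$ with the following property. For every $\Lambda$ there are $C$ and $N_0$ such that every trajectory with $N\ge N_0$ and $\rho_0((1+h)^K)\le\Lambda$ satisfies*

$$
|Q_k(t)-Q_k(0)|\le CN^{\eta/2}\left(\frac1N+\frac{t}{N^{3/2}}\right),\qquad 0\le t\le N^{3/2-\eta}. \tag{10}
$$

**Theorem 2.** *Let $V$ be a soft trap, $\phi\in C_c^\infty(\mathbb R)$ and $s,\Lambda>0$. Uniformly over trajectories with $H\le\Lambda N$,*

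$$
\lim_{N\to\infty}\ \sup_{0\le t\le sN}|\rho_t(\phi(h))-\rho_0(\phi(h))|=0. \tag{11}
$$

**Theorem 3.** *Suppose that $H/N$ is bounded and that $\rho_0\to f_0$ weakly as $N\to\infty$. Let $f_t$ solve the free Boltzmann equation. For a soft trap, let $T_N=sN$. For a polynomial trap, let $T_N=N^{3/2-\eta}$, and assume that each $Q_k(0)$ is bounded in $N$ and that $f_0$ has compact support. Then for every $a\in C_c^\infty(\mathbb R^2)$,*

$$
\lim_{N\to\infty}\ \sup_{0<T\le T_N}\frac1T\int_0^T|\rho_t(a)-f_t(a)|^2\,dt=0. \tag{12}
$$

Our main result is Theorem 1. Its hypothesis allows states far from equilibrium. For instance, take any configuration with $|x_j|,|p_j|\le C$ and spacings at least $c/N$. Hilbert's inequality [15] bounds the norm of the matrix $(1-\delta_{jk})/(x_j-x_k)$ by $\pi$ divided by the minimal spacing. Hence $\|L\|\le C+\pi\ell/c$, and $\rho_0$ is supported in a fixed compact set.

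## III. Bethe-Lax correspondence

Fix $0<\kappa<1/2$. Constants $C$ never depend on $N$ or on the configuration, apart from the bounds explicitly assumed. In Secs. III A and III B, they grow at most polynomially with the $C^n$ norms of the test functions and the radii of their supports. The degree and the order $n$ depend only on $\kappa$. We write $A\approx B$ when $\|A-B\|_1\le C$.

### A. Functional calculus

Working modulo operators of bounded trace norm is an idea of Helton and Howe [16]. We need a version that also tracks ranks.

Let $\zeta(y)=(y-i)/(y+i)$, and introduce the unitaries $U=\zeta(X)$ and $W=\zeta(L)$. A *Cayley word* $\mathcal C$ is a product of the letters $U^{\pm1},W^{\pm1}$, and $|\mathcal C|$ is its length. Any $a\in C_c^\infty(\mathbb R^2)$ is a smooth function of $(\zeta(x),\zeta(p))$ on the torus. If its support lies in the disc of radius $r\ge1$ about the origin, Fourier expansion gives

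$$
\mathrm{Op}(a)=\sum_{j,k}a_{jk}U^jW^k,\qquad \sum_{j,k}(1+|j|+|k|)^n|a_{jk}|\le C_nr^{2n+4}\|a\|_{C^{n+2}}. \tag{13}
$$

Since $U^{\pm1}=1\mp2i(X\pm i)^{-1}$, and likewise for $W$, we have

$$
[U,W]=-4(X+i)^{-1}(L+i)^{-1}[X,L](L+i)^{-1}(X+i)^{-1}, \tag{14}
$$

with analogous formulas for the inverse letters. Exchanging neighbouring letters therefore costs at most $8\ell$ in trace norm.

Let $a,b,w\in C_c^\infty$ with $w$ real, and set $\Omega=\frac12(\mathrm{Op}(w)+\mathrm{Op}(w)^\dagger)$. Summing over Eq. (13) yields

$$
\|\mathrm{Op}(a)\|\le C,\qquad \mathrm{Op}(a)\mathrm{Op}(b)\approx\mathrm{Op}(ab),\qquad \Omega\approx\mathrm{Op}(w). \tag{15}
$$

*Commutators.* Let $\{b,w\}=\partial_xb\,\partial_pw-\partial_pb\,\partial_xw$. For every $\delta\in[1/N,1]$ there is a decomposition

$$
[\mathrm{Op}(b),\Omega]=-i\varepsilon\,\mathrm{Op}(\{b,w\})+F+G,\qquad \operatorname{rank}F\le C\delta^{-\kappa},\qquad \|G\|_1\le C\delta. \tag{16}
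$$

To see this, insert Eq. (2) into Eq. (14). The result is a matrix of rank one, plus $-i\varepsilon\zeta'(X)\zeta'(L)$, plus a reordering error of trace norm $O(\varepsilon)$. By the Leibniz rule, $[\mathcal C,\mathcal C']$ is then the sum of three terms:

- $-i\varepsilon\,\mathrm{Op}$ of the Poisson bracket of the corresponding scalar functions;
- a matrix of rank at most $|\mathcal C||\mathcal C'|$;
- an error of trace norm at most $C\varepsilon(|\mathcal C|+|\mathcal C'|)^4$.

Apply this to the Fourier modes of $b$ and $w$ with indices at most $\delta^{-\kappa/6}$ in modulus. Their total rank is at most $C\delta^{-\kappa}$. By Eq. (13) with $n\ge6/\kappa+4$, the other modes contribute at most $C\delta$ in trace norm, both to the commutator and to the bracket term. This proves Eq. (16).

*Time derivatives.* Differentiate $U^jW^k$ using Eq. (3). Move each new factor $L$ to the far right and each new factor $V'(X)$ to the far left. This produces $\mathrm{Op}(\mathcal D[\zeta(x)^j\zeta(p)^k])$ and $O(j^2+k^2)$ commutator terms. Therefore

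$$
\mathcal E_a:=\frac{d}{dt}\mathrm{Op}(a)-\mathrm{Op}(\mathcal Da)=\sum_\beta c_\beta\,\mathcal C_\beta Y_\beta\mathcal C'_\beta,\qquad \sum_\beta|c_\beta|(1+|\mathcal C_\beta|)(1+|\mathcal C'_\beta|)\le C. \tag{17}
$$

Each $Y_\beta$ is $[X,L]$ or $[V'(X),L]$, and the coefficients and words depend only on $a$. In particular, $\mathcal E_a\approx0$ and $J_a=\mathrm{Tr}\,\mathcal E_a$ is bounded, provided that

$$
\|[V'(X),L]\|_1\le C. \tag{18}
$$

For a soft trap, with $V''(x)=\int e^{isx}d\nu(s)$, this always holds, because

$$
[V'(X),L]=\int d\nu(s)\int_0^1d\theta\ e^{i\theta sX}[X,L]e^{i(1-\theta)sX}. \tag{19}
$$

For polynomial traps we establish Eq. (18) in Sec. IV B. Given Eq. (18), differentiating $\rho_s(a\circ\Phi_{t-s})$ in $s$ shows that on bounded time intervals

$$
|\rho_t(a)-\rho_0(a\circ\Phi_t)|\le C/N. \tag{20}
$$

The Euler-scale Boltzmann equation thus requires no localization of the Lax eigenvectors.

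### B. Exclusion principle

Free particles can all sit at one point of phase space, and then they never dephase. The rank-one structure of Eq. (2) prevents such concentration, by an argument in the spirit of the commutator estimates of Putnam and Kato [17].

Let $c=c_1\partial_xw+c_2\partial_pw$ with $c_1,c_2\in C_c^\infty$, and let $R=(\Omega-z)^{-1}$. We claim that

$$
|\tau(\mathrm{Op}(c)R)|\le C\delta^{-\kappa},\qquad \delta=|\operatorname{Im}z|\in[N^{-1/2},1]. \tag{21}
$$

The trivial bound would be $C/\delta$.

By taking $b$ equal to $-p$ or $x$ near the support of $w$, it suffices to treat $c=c_0\{b,w\}$. Put $B=\mathrm{Op}(b)$, $B_0=\mathrm{Op}(c_0)$ and $S=\mathrm{Op}(\{b,w\})$. By Eq. (16),

$$
[B,R]=i\varepsilon RSR-RFR-RGR. \tag{22}
$$

The matrices $[B,R]$, $\varepsilon RSR$ and $RGR$ have operator norm at most $C/\delta$, so the same is true of $RFR$. The rank bound then gives $\|RFR\|_1\le C\delta^{-1-\kappa}$. We also have $\|RGR\|_1\le C/\delta$ and

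$$
|\mathrm{Tr}(B_0[B,R])|=|\mathrm{Tr}([B_0,B]R)|\le C/\delta.
$$

Tracing Eq. (22) against $B_0$ therefore yields $\ell\,|\tau(B_0RSR)|\le C\delta^{-1-\kappa}$.

Next, Eq. (15) gives $\|[R,S]\|_1\le C\delta^{-2}$ and $B_0S\approx\mathrm{Op}(c)$. Hence

$$
|\tau(\mathrm{Op}(c)R^2)|\le C\delta^{-1-\kappa}+\frac{C}{N\delta^3}\le C\delta^{-1-\kappa}.
$$

Since $\partial_zR=R^2$, integrating vertically from $|\operatorname{Im}z|=1$ proves Eq. (21).

### C. Closure of the collision term

The collision term need not be small instantaneously. For example, $Q_2=\tau(\mathrm{Op}(h)^2)$, and in the eigenbasis of $X$,

$$
\Big(\frac{d}{dt}\mathrm{Op}(h)\Big)_{jk}=L_{jk}\left[\frac{V(x_j)-V(x_k)}{x_j-x_k}-\frac{V'(x_j)+V'(x_k)}2\right].
$$

The bracket is the error in the trapezoidal rule, which gives

$$
J_{h^2}=-\frac{\ell^2}{2N^2}\sum_{j\ne k}(p_j+p_k)\int_0^1s(1-s)V'''(sx_j+(1-s)x_k)\,ds.
$$

This is of order one for a moving cloud in a region where $V'''\ne0$. We now show that, as in this example, $J_a$ is determined by $\rho$.

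*Polynomial traps.* Call a product $\mathcal P$ of the letters $X,L$ a *polynomial word*, with the weights of Sec. II B. We claim that $\tau(\mathcal P)$ and $\langle v,\mathcal Pv\rangle$ are polynomials in $1/N$ and the moments $\rho(x^jp^k)$. Their coefficients are independent of $N$, and each product of moments has total weight at most that of $\mathcal P$. This is a quantitative form of the known generation of functions on Calogero-Moser space by traces [18].

We use induction on the length. By Eq. (2),

$$
\begin{aligned}
\tau(\mathcal P_1[X,L]\mathcal P_2)&=i\varepsilon\big[\langle v,\mathcal P_2\mathcal P_1v\rangle-\tau(\mathcal P_1\mathcal P_2)\big],\\
\langle v,\mathcal P_1[X,L]\mathcal P_2v\rangle&=i\ell\langle v,\mathcal P_1v\rangle\langle v,\mathcal P_2v\rangle-i\varepsilon\langle v,\mathcal P_1\mathcal P_2v\rangle.
\end{aligned} \tag{23}
$$

Reordering a word thus produces only shorter words. For traces we conclude from $\tau(X^jL^k)=\rho(x^jp^k)$. For expectations in $v$, we use $\mathrm{Tr}(X^j[X,L^{k+1}])=0$, which reads

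$$
\sum_{s=0}^k\langle v,L^{k-s}X^jL^sv\rangle=(k+1)\rho(x^jp^k).
$$

This completes the induction.

Differentiating a word in time raises its weight by at most $\sigma$. Restoring the order costs a factor $1/N$ and lowers the weight by $1/2+1/d>\sigma$. So $J_{h^k}$ is a polynomial in the moments, of weight at most $k$. It is odd under time reversal, which multiplies each moment by its parity in $p$, so we may discard all even products. Thus

$$
J_{h^k}=\text{a finite sum, with bounded coefficients, of products }\prod_j\rho(b_j). \tag{24}
$$

In each product, the $b_j$ are monomials of total weight at most $k$, and at least one is odd in $p$.

*Soft traps.* Restrict to configurations with $H\le\Lambda N$, whose densities $\rho$ form a tight family. Call a uniformly bounded observable *macroscopic* if its values on two sequences of configurations differ by $o(1)$ whenever $N\to\infty$ and the difference of their densities tends weakly to zero. This property is preserved by sums, products, uniform limits, dominated integrals and $O(1/N)$ changes. We claim that $J_a$ is macroscopic for every $a\in C_c^\infty$.

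By Eqs. (2), (17) and (19), it suffices to consider $\tau(Z)$ and $\langle v,Zv\rangle$ for $Z=e^{isX}\mathcal Ce^{is'X}$. Approximate the exponentials, boundedly and locally uniformly, by polynomials in $\zeta^{\pm1}$. The errors are uniformly small by tightness, Eq. (5) and Cauchy-Schwarz, so we may take $Z$ to be a Cayley word. Reordering its letters shows that $\tau(Z)$ is macroscopic.

It remains to treat $\langle v,Zv\rangle$. More generally, let $Z$ be any word in the resolvents $R_z=(X-z)^{-1}$ and $S_y=(L-y)^{-1}$ at non-real points. By uniform continuity we may take these points distinct. Partial fractions then reduce us to alternating words.

Words of length one are covered by Eq. (5). For length two, take determinants in

$$
(X-z)(L-y)+i\varepsilon=(L-y)(X-z)+i\ell vv^\dagger.
$$

This gives

$$
1+i\ell\langle v,R_zS_yv\rangle=\det(1+i\varepsilon S_yR_z)=\exp\left[i\ell\,\rho\!\left(\frac1{(x-z)(p-y)}\right)\right]+O(1/N), \tag{25}
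$$

a finite-$N$ counterpart of Pincus's formula for the determining function [19]; see also Wilson [20]. The opposite order follows by complex conjugation.

For longer words, Eq. (2) gives, in operator norm,

$$
(z-z')R_zS_yR_{z'}=R_zS_y-S_yR_{z'}-i\ell R_zS_y\,vv^\dagger S_yR_{z'}+O(1/N),
$$

and similarly for $S_yR_zS_{y'}$. These identities express $\langle v,Zv\rangle$ through sums and products of expectations of shorter words. The claim follows by induction.

## IV. Trapped dynamics

### A. Dephasing

Regular solutions of the free Boltzmann equation are known to dephase in anharmonic wells [21]. We need an estimate for the interacting particles that does not deteriorate with time. We obtain one from a Lyapunov functional, modelled on Kato's smoothing estimates [17].

Assume Eq. (18) on $[0,T]$. Let $E\ge1$, and let $a$ be smooth and supported in the shell $E/2\le1+h\le2E$. Fix $\chi\in C_c^\infty((1/8,8))$ equal to one on $[1/4,4]$, and build $\Omega$ from

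$$
w=\omega(h)\,\chi\big((1+h)/E\big).
$$

Since $\mathcal Dw=0$, we have $\dot\Omega=\frac12(\mathcal E_w+\mathcal E_w^\dagger)\approx0$. Let $\mu$ be an upper bound for $\tau(\Omega^2)+\|\Omega\dot\Omega\Omega\|_1$ on $[0,T]$. We claim that for $N^{-1/2}\le\delta\le1$,

$$
\int_0^T|\rho_t(a-\bar a)|^2dt\le C\left[\mu\,\delta^{-2\kappa}(1+T\delta)+\frac{T}{(N\delta)^2}\right]. \tag{26}
$$

Here $C$ is independent of $T$. In a polynomial trap, $C\le C'E^q\|a\|_{C^n}^2$, where $q$ and $n$ depend only on $V$ and $\kappa$.

Consider first a single mode $a_m$ with $m\neq0$. Set

$$
B=\mathrm{Op}(a_m/w^2),\qquad A=\Omega B\Omega,\qquad \alpha=\tau(A),\qquad g(\lambda)=\tau(AR),
$$

where $R=(\Omega-z)^{-1}$ and $z=\lambda+i\delta$. Equations (8), (15) and (17) give

$$
A\approx\mathrm{Op}(a_m),\qquad \alpha=\rho(a_m)+O(1/N),\qquad \dot A=imA\Omega+\mathcal E,\qquad \|\mathcal E\|_1\le C.
$$

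The function $a_m$ vanishes at the origin, so it is a combination of $x$ and $p$ with smooth coefficients. Near its support, $\nabla w=\omega'(h)(V'(x),p)$. By Eq. (7), both $x/V'(x)$ and $1/\omega'(h)$ are smooth. Therefore $a_m$ has the form required in Eq. (21), and

$$
\sup_\lambda|g(\lambda)|\le C\delta^{-\kappa}. \tag{27}
$$

Our Lyapunov functional is $M=\int|g|^2d\lambda$. In the eigenbasis of $\Omega$, we have $g=N^{-1}\sum_j\Omega_j^2B_{jj}/(\Omega_j-z)$. Minkowski's inequality gives $\int|g|^{1+\kappa}d\lambda\le C\tau(\Omega^2)^{1+\kappa}\delta^{-\kappa}$. Together with Eq. (27) and $\|\Omega\|\le C$, this implies

$$
0\le M\le C\mu\,\delta^{-2\kappa}. \tag{28}
$$

Since $\Omega R=1+zR$, the time derivative of $g$ is

$$
\dot g=im(\alpha+zg)+e_1+e_2,\qquad e_1=\tau(\mathcal ER),\qquad e_2=-\tau(BR\,\Omega\dot\Omega\Omega\,R).
$$

The integral of $g$ over $[-r,r]$ tends to $i\pi\alpha$ as $r\to\infty$. Hence

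$$
\dot M=2\pi m|\alpha|^2-2m\delta M+2\operatorname{Re}\int g^*(e_1+e_2)\,d\lambda. \tag{29}
$$

The diagonal entries of $\mathcal E$ in the eigenbasis of $\Omega$ have absolute sum at most $\|\mathcal E\|_1$. So $\int|e_1|^2d\lambda\le C/(N^2\delta)$, and $e_1$ contributes at most $\delta M+C(N\delta)^{-2}$ to Eq. (29).

For $e_2$, diagonalize $\Omega\dot\Omega\Omega=\sum_ks_ky_ky_k^\dagger$. Every unit vector $y$ satisfies

$$
|\langle y,RBRy\rangle|\le\|B\|\,\|Ry\|^2,\qquad \int\|Ry\|^2d\lambda=\frac\pi\delta.
$$

Thus $\int|e_2|\,d\lambda\le C\mu/(N\delta)\le C\mu\delta$. By Eq. (27), $e_2$ contributes at most $C\mu\delta^{1-\kappa}$.

Integrating Eq. (29) in time and using Eq. (28) proves Eq. (26) for one mode. By homogeneity, the constant is $\|a_m\|_{C^n}^2$ times a polynomial in $|m|$. The modes decay rapidly, so they can be summed by the triangle inequality in $L^2(0,T)$. In a polynomial trap, all auxiliary functions have supports and $C^n$ norms bounded by powers of $E$, by Sec. II B. This gives the stated form of the constant.

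Any $a\in C_c^\infty$ is a finite sum of functions supported in shells. Taking $\mu=C$ and $\delta^{-1}=\min(T,\sqrt N)$, we obtain

$$
\frac1T\int_0^T|\rho_t(a-\bar a)|^2dt\le C\min(T,\sqrt N)^{-1+2\kappa},\qquad T\ge1. \tag{30}
$$

In a soft trap, this holds on every trajectory with $H\le\Lambda N$, however large $T$ is.

### B. Polynomial traps

We now prove Theorem 1. The main task is to control the high-energy tail, which enters Eq. (24) through the moments. Let $K\ge8$ be even, and suppose that

$$
\rho_t((1+h)^K)\le\Lambda+1,\qquad 0\le t\le T. \tag{31}
$$

Constants may now depend on $K$ and $\Lambda$. The exponent $q$ may increase from line to line, but it depends only on $V$ and $\kappa$, and never on $K$.

*Weighted bounds.* Let $\mathcal P$ and $\mathcal P'$ be polynomial words of weight at most $K/2$. By Sec. III C and Eq. (31), $\|\mathcal Pv\|^2$ and $\tau(\mathcal P^\dagger\mathcal P)$ are bounded. Hence

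$$
\|\mathcal P[X,L]\mathcal P'\|_1\le\ell\|\mathcal Pv\|\,\|\mathcal P'^\dagger v\|+\varepsilon\|\mathcal P\|_2\|\mathcal P'\|_2\le C.
$$

It follows that $[\mathcal P,X]\approx0$ and $[\mathcal P,L]\approx0$. This proves Eq. (18), and also gives $\|[\mathcal P,\mathcal C]\|\le C|\mathcal C|$.

Now let $Y$ be $[X,L]$ or $[V'(X),L]$, and let $\mathcal P,\mathcal P'$ have weight at most $K/2-1$. Commuting the polynomial words inward gives

$$
\|\mathcal P\,\mathcal C\,Y\,\mathcal C'\,\mathcal P'\|_1\le C(1+|\mathcal C|)(1+|\mathcal C'|). \tag{32}
$$

Set $r=K/2-2$, $\vartheta=1+x^{dr}+p^{2r}$ and $\Theta=\mathrm{Op}(\vartheta)\ge1$. Note that $\vartheta^{\pm1}\in S^{\pm r}$. If $a$ is supported in $1+h\le8E$, then

$$
\|\Theta\mathcal E_a\Theta\|_1+\|\mathrm{Op}(\vartheta a)\Theta^{-1}\|+\|\Theta^{-1}\mathrm{Op}(\vartheta a)\|+|J_{\vartheta a}|\le CE^q\|a\|_{C^n}. \tag{33}
$$

The first term is bounded by Eqs. (17) and (32). For the others, write

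$$
\mathrm{Op}(\vartheta a)=(1+X^{dr})\mathrm{Op}(a)+\mathrm{Op}(a)L^{2r}.
$$

This differs from $\mathrm{Op}(a)\Theta$ and from $\Theta\,\mathrm{Op}(a)$ by bounded commutators, which controls the second and third terms. For the last, differentiate in time, and again move the new factor $L$ to the right or $V'(X)$ to the left. Every error term has the form (32), possibly multiplied by $\mathrm{Op}(a)$.

*Estimates for unbounded test functions.* Each $x_j$ and each $\lambda_k$ carries mass $1/N$ in the marginals of $\rho$. By Eq. (31), $\rho$ is therefore supported in $1+h\le E_*=CN^{1/K}$.

Let $b\in S^K$. Apply Eq. (33) to $a=b/\vartheta$, cut off smoothly between $2E_*$ and $4E_*$. Since $\|a\|_{C^n}\le CE_*^{K/2+2}$, we find

$$
|\rho(b)|\le C,\qquad \Big|\frac{d}{dt}\rho(b)-\rho(\mathcal Db)\Big|\le CN^{-1/2+q/K},\qquad b\in S^K. \tag{34}
$$

We also claim that

$$
\int_0^T|\rho_t(b-\bar b)|^2dt\le C\Delta,\qquad \Delta:=N^{2\kappa+q/K}\Big(1+\frac T{\sqrt N}\Big),\qquad b\in S^{K/2+1}. \tag{35}
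$$

To prove this, use a smooth partition of unity in $h$ to split $b$ into pieces $b^E$ supported in the shells $E=1,2,4,\dots$. They satisfy $\|b^E\|_{C^n}\le CE^{K/2+1}$, and only the $O(\log N)$ shells with $E\le2E_*$ contribute.

On each shell, apply Eq. (33) with $a=w/\vartheta$ and with $a=w$. This gives $\|\Omega\Theta^{-1}\|\le CE^{q-K/2}$ and $\|\Theta\dot\Omega\Theta\|_1\le CE^q$. Since $\tau(\Theta^2)\le C$, we may take $\mu=CE^{q-K}$. Equation (26) with $\delta=N^{-1/2}$ becomes

$$
\int_0^T|\rho_t(b^E-\overline{b^E})|^2dt\le CE^q\left[N^\kappa\Big(1+\frac T{\sqrt N}\Big)+\frac{TE^K}{N}\right].
$$

We use this when $E^K\le\sqrt N$. When $E^K>\sqrt N$, Eq. (31) gives directly

$$
|\rho(b^E-\overline{b^E})|^2\le CE^{2-K}\le CE^2N^{-1/2}.
$$

Summing over shells in $L^2(0,T)$ proves Eq. (35).

*Averaging.* Let $k\le K$, and consider one product in Eq. (24). Split each factor into a slow part $\rho(\bar b_j)$ and an oscillating part $\rho(b_j-\bar b_j)$, and expand. By Eq. (34), all factors are bounded, and any product $Z$ of slow factors has $\dot Z=O(N^{-1/2+q/K})$. We show that the time integral of every term is $O(\Delta)$.

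1. The term with no oscillating factor vanishes, because some $b_j$ is odd in $p$.

2. A term with one oscillating factor equals $\rho(\mathcal Dc)Z$, by Eq. (9). It differs from $\frac{d}{dt}[\rho(c)Z]$ by $O(N^{-1/2+q/K})$.

3. A term with at least two oscillating factors of weight at most $K/2+1$ is controlled by Eq. (35) and Cauchy-Schwarz. At most one factor has weight above $K/2$, so this covers all terms with three or more oscillating factors.

4. The remaining terms are $\rho(a)\rho(b)Z$, where $\bar a=\bar b=0$, $a\in S^\gamma$, $b\in S^{\gamma'}$, $\gamma+\gamma'\le K$ and $\gamma>K/2+1$. Write $a=\mathcal Dc$ as in Eq. (9). Then
$$
\rho(a)\rho(b)Z=\frac{d}{dt}\big[\rho(c)\rho(b)Z\big]-\rho(c)\rho(\mathcal Db)Z+O(N^{-1/2+q/K}).
$$
The new factors again have zero orbit average, and their weights are $\gamma-\sigma$ and $\gamma'+\sigma$. After at most $K/\sigma$ repetitions, the first weight lies in $(K/2,K/2+1]$ and the second is below $K/2$. Case 3 then applies.

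Since $\mathcal Dh^k=0$, Eq. (6) yields

$$
|Q_k(T)-Q_k(0)|\le CN^{2\kappa+q/K}\Big(\frac1N+\frac T{N^{3/2}}\Big),\qquad k\le K. \tag{36}
$$

Finally, choose $\kappa=\eta/8$, and then an even $K\ge\max(8,k,4q/\eta)$. For $T\le N^{3/2-\eta}$, Eq. (36) shows that $\rho((1+h)^K)$ changes by at most $CN^{-\eta/2}$ as long as Eq. (31) holds. For large $N$ this is less than one. By continuity, Eq. (31) holds up to $T=N^{3/2-\eta}$, and Eq. (36) proves Theorem 1. ∎

### C. Soft traps

Let $a=\phi(h)$. Choose functions $b_1,b_2,\ldots\in C_c^\infty$ that are odd in $p$ and uniformly dense among the odd continuous functions vanishing at infinity. We claim that for every $\eta>0$ there is an $n$ such that

$$
|J_a|\le\eta+n\sum_{j\le n}|\rho(b_j)| \tag{37}
$$

on all configurations with $N\ge n$ and $H\le\Lambda N$.

Otherwise, there is a counterexample for each $n$. Along this sequence $|J_a|>\eta$, and $\rho(b_j)\to0$ for every $j$ because $J_a$ is bounded. The difference between $\rho$ and its reflection in $p$ therefore tends weakly to zero. Since $J_a$ is macroscopic, its values on these configurations and on their time reversals differ by $o(1)$. Since $J_a$ is odd under time reversal, this means $J_a\to0$, a contradiction.

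We have $\mathcal Da=0$ and $\bar b_j=0$. Equations (6), (30) and (37) now give

$$
\sup_{t\le sN}|\rho_t(a)-\rho_0(a)|\le s\eta+\frac nN\sum_{j\le n}\int_0^{sN}|\rho_t(b_j)|\,dt\le s\eta+C_{\eta,s}N^{-1/4+\kappa/2}.
$$

Letting $N\to\infty$ and then $\eta\to0$ proves Theorem 2. ∎

### D. Boltzmann equation

In the setting of Theorem 3, Eq. (18) holds on $[0,T_N]$. We also have

$$
\sup_{t\le T_N}|\rho_t(\bar a)-f_0(\bar a)|\to0. \tag{38}
$$

Indeed, $\bar a$ is a continuous, compactly supported function of $h$. For soft traps, Eq. (38) follows from Theorem 2 by uniform approximation. For polynomial traps, take any times $t_N\le T_N$. By Theorem 1, all moments of $h$ under $\rho_{t_N}$ converge to those under $f_0$. A compactly supported distribution is determined by its moments, so the distributions of $h$ converge weakly.

Fix $T_0\ge1$. By Eq. (20), $\rho_t(a)\to f_t(a)$ uniformly on $[0,T_0]$. Passing to the limit in Eq. (30) at fixed $T$ shows that $f_t$ obeys the same estimate, with right-hand side $CT^{-1+2\kappa}$. For $T_0\le T\le T_N$, write

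$$
\rho_t(a)-f_t(a)=\rho_t(a-\bar a)-f_t(a-\bar a)+[\rho_t(\bar a)-f_0(\bar a)].
$$

By Eqs. (30) and (38), the upper limit of the supremum in Eq. (12) is at most $CT_0^{-1+2\kappa}$. Sending $T_0\to\infty$ proves Theorem 3. ∎

The time average cannot be removed at this level of generality. Take a non-stationary $f_0$, evolve to a slowly diverging time $t_N$ at which the gas has dephased, and reverse all momenta. The new initial data converge to a stationary profile, but at time $t_N$ they return to the reflection of $f_0$.

## V. Discussion

We have shown that classical Calogero particles in the traps considered here do not thermalize on the diffusive time scale, as was suggested in Ref. [9]. In a polynomial trap, two clouds with the same energy and different values of $Q_2$ remain distinguishable for $N^{3/2-\eta}$ periods. In microscopic units this time is $N^{5/2-\eta}$, compared with the diffusive time $N^2$. The conclusion also applies to the bare particle density, which is the position marginal of $\rho$.

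The exponent has a simple origin. The collision term carries a factor $1/N$, and after averaging it is quadratic in the non-stationary part of $\rho$. The mean square of that part is controlled by the frequency resolution $\delta$ and by the error $1/(N\delta)$ from the drift of the frequencies. These balance at $\delta=N^{-1/2}$.

We do not claim that $3/2$ is optimal, and we have not shown that the gas eventually thermalizes. Our estimates also say nothing about Lyapunov exponents, so microscopic chaos could set in much earlier. Traps with several wells, or with stationary points of $\omega(E)$, would require a modified dephasing estimate. It would also be interesting to know whether the operator constructions of Refs. [11,12] lead to a similar bound for the quantum model.
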